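# Completeness of extensible equality checking for orthogonal type theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Petković Komel gave an equality checking algorithm for user-defined dependent type theories, proved it sound, and left open the problem of finding general conditions for its completeness. We give such conditions. We define *orthogonal* type theories by syntactic conditions on their rules. They admit extensionality for functions, pairs, unit types and arbitrary records, as well as proof irrelevance, general recursion and a type of all types. For every orthogonal theory we prove, with no assumption of normalization, that the algorithm never rejects a derivable equation. For a subclass containing the usual type formers, we prove that the algorithm, with certain redundant checks omitted, accepts exactly the derivable equations whose sides have a long normal form. Both results rest on an inversion theorem for types and terms, including neutral terms. We read it off a domain model whose elements are labelled with equivalence classes of syntax.

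## 1. Introduction

The user of a proof assistant relies on both answers of its equality checker. An accepted equation should be derivable, and a rejected one should not be. For a fixed type theory the second guarantee usually comes from a normalization proof written for that theory. When the user supplies the rules, no such proof is at hand.

Bauer and Petković Komel [BP22] designed an algorithm for this situation. It alternates a type-directed phase, which applies extensionality rules, with a normalization phase, which applies computation rules. Their main theorem is that accepted equations are derivable. They leave general sufficient conditions for completeness as an open problem [BP22, §§1, 4.2].

Some conditions are needed, since equality may be undecidable. We ask the following of them.

1. The conditions for correctness of the answers should be visible in the rules. They should not include confluence, injectivity of type formers, or normalization.
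2. They should allow extensionality rules, including those for pairs and the unit type, which obstruct arguments by untyped rewriting.
3. The hypothesis for termination should concern the existence of normal forms, and not the behaviour of a strategy that looks for them.

Two recent results come closest. Lennon-Bertrand [LB25] showed, for Martin-Löf type theory, that correctness of negative answers follows from injectivity properties of types, terms and neutral terms. He obtains these from a logical relation that also proves normalization. Carneiro et al. [C+26] proved injectivity of type constructors without normalization, for a particular theory with η-laws and several extensions of it. To our knowledge, the results below are the first that cover a general class of theories with extensionality rules, and the first that give inversion for neutral terms in non-normalizing theories with such rules.

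### Contributions

We define *orthogonal type theories* (Section 2) and prove an *inversion theorem* for all of them (Theorem 3.10). The proof uses a domain model (Section 3) whose values record the judgemental equality classes of their arguments. Inversion then follows from soundness of the model, without a logical relation.

We deduce that in every orthogonal theory *both answers of the algorithm are correct* (Theorem 4.1). It decides equality as soon as it halts on the equations $e\equiv e$ (Corollary 4.2).

For *tight* orthogonal theories we prove *completeness* (Theorem 4.7). Once redundant checks of premises are omitted, the algorithm accepts $e\equiv e'$ if, and only if, the equation is derivable and $e$ has a long normal form. It halts whenever both sides have long normal forms. The omission is necessary (Example 5.2).

Overlapping computation rules and equality reflection are outside our results. Section 6 lists theories that are covered.

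## 2. Orthogonal type theories

### 2.1. Standard type theories

We work with the standard type theories of [HB23], as presented in [BP22, §2]. The *object* judgements are $A\ \mathsf{type}$ and $t:A$, and the *equations* are $A\equiv B$ and $s\equiv t:A$. Judgements may be abstracted, as in $\{x{:}A\}\mathcal J$. A *boundary* $\mathcal B=\{\vec x{:}\vec A\}\mathsf b$ is a judgement with its head missing. An object boundary may be filled with an argument or an equation, written $\mathcal B[e]$ and $\mathcal B[e\equiv e']$. An expression is *well typed* if it derivably fills some boundary.

We regard free variables as metavariables without arguments [BP22, §2.7]. A context is then a *telescope* $\Delta=[M_1{:}\mathcal B_1,\dots,M_n{:}\mathcal B_n]$, always assumed well formed. An instantiation $K$ of $\Delta$ acts by $e\mapsto K_*e$, and is *derivable* if every $(K_*\mathcal B_i)[K(M_i)]$ is derivable. We write $K\equiv K'$ if $(K_*\mathcal B_i)[K(M_i)\equiv K'(M_i)]$ is derivable for all object boundaries $\mathcal B_i$. Composition is given by $(J\circ K)(M)=J_*K(M)$.

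Each symbol $S$ has exactly one rule $\Xi_S\Longrightarrow\mathsf b_S[S(\widehat M)]$, where $\widehat M$ lists the generic applications $\{\vec x\}M(\vec x)$ of the metavariables of $\Xi_S$. The object entries of $\Xi_S$ are the *positions* of $S$. We identify a list of arguments with an instantiation $K$ of $\Xi_S$, and write $S(K)$ for the application and $K_j$ for its $j$-th argument. All other specific rules are equality rules. Derivations use the structural rules, instances of specific rules, and a congruence rule for each symbol.

We use the following meta-theorems [BP22, §§2.8, 2.9].

- **(M1)** Derivability is preserved by weakening, substitution and derivable instantiations. The boundary of a derivable judgement is derivable.
- **(M2)** Let $K\equiv K'$ be derivable. If $\mathcal B[e]$ is a derivable object judgement, so is the equation $(K_*\mathcal B)[K_*e\equiv K'_*e]$. If $\mathcal B$ is derivable, whatever fills $K_*\mathcal B$ fills $K'_*\mathcal B$.
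- **(M3)** If $K$ is derivable and $K\equiv K'$, then $K'$ is derivable.
- **(M4)** If $S(K)$ is well typed, then $K$ is derivable and $S(K)$ fills $K_*\mathsf b_S$. Metavariable applications and abstractions invert likewise. Any two types of a term are judgementally equal.

We assume that theories are *well founded*. That is, the specific rules are well ordered, the rules preceding a rule $R$ form a standard type theory $T_R$, and $T_R$ derives the well-formedness of the premises of $R$ and of the boundary of its conclusion. This is the case when rules are declared and checked one at a time.

### 2.2. Computation and extensionality rules

A *pattern* is a symbol application whose object arguments are generic applications of metavariables or are again patterns, with no metavariable repeated. Its *subpatterns* are the symbol applications in it, including itself. Two patterns *clash* if their heads differ, or if they have clashing subpatterns as arguments in the same position.

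**Definition 2.1.** A *computation rule* is an equality rule $\Xi\Longrightarrow\mathsf b[p\equiv z]$ whose left-hand side $p$ is a pattern that contains every object metavariable of $\Xi$ and is *natural for variables*. The latter means that if $M$ stands in a position with boundary $\mathcal B$ of a subpattern $S(K)$, then the boundary of $M$ in $\Xi$ is $K_*\mathcal B$.

This is the syntactic criterion of [BP22, §3.2], except that $p$ may not be a bare type metavariable. The telescope $\Xi$ may contain equational premises, which is how repeated metavariables are expressed.

**Definition 2.2.** A *record symbol* is a type symbol $F$ together with a telescope of object boundaries
$$\Xi_F,\Psi\qquad\text{where}\qquad\Psi=[\,N_i:\{\vec x{:}\vec A_i\}\mathsf b_i\mid 1\le i\le k\,],\quad k\ge 0,$$
and symbols $d_1,\dots,d_k$, its *projections*. Let $P$ be the instantiation that fixes $\Xi_F$ and sends $N_i$ to $\{\vec x\}d_i(\widehat M,s,\vec x)$. The rule for $d_i$ must be
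$$\Xi_F,\ s:F(\widehat M),\ \vec x:P_*\vec A_i\ \Longrightarrow\ (P_*\mathsf b_i)[d_i(\widehat M,s,\vec x)].$$
We call $\widehat M$ the *parameters* of $d_i$, and $s$ its *subject*. The theory must also contain the *extensionality rule*
$$\Xi_F,\ s:F(\widehat M),\ s':F(\widehat M),\ \Phi\ \Longrightarrow\ s\equiv s':F(\widehat M),$$
where $\Phi$ consists of the $k$ premises $\{\vec x{:}P_*\vec A_i\}(P_*\mathsf b_i)[d_i(\widehat M,s,\vec x)\equiv d_i(\widehat M,s',\vec x)]$.

The rules for $F,d_1,\dots,d_k$ and extensionality come in this order, and $\Xi_F,\Psi$ is well formed before the rule for $d_1$. Different record symbols have different projections.

**Example 2.3.** The product $\Pi(A,\{x\}B(x))$ has one field $N:\{x{:}A\}\,\Box:B(x)$, whose projection is application. The sum $\Sigma$ has two fields, of types $A$ and $B(N_1)$. The unit type has none. The symbols $\lambda$ and $\mathsf{pair}$ are ordinary symbols, related to the projections by computation rules.

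A symbol is *inert* if it is neither a projection nor the head of a left-hand side. A position is *rigid* if its boundary is $\Box\ \mathsf{type}$, or is $\Box:G(K)$ with $G$ inert and not a record symbol.

**Definition 2.4.** An *orthogonal type theory* is a well-founded standard type theory, with a choice of *principal* positions for each symbol, such that:

- **(O1)** Every specific equality rule is a computation rule or the extensionality rule of a record symbol. Record symbols are inert, and each symbol heads finitely many left-hand sides.
- **(O2)** The left-hand sides of distinct computation rules clash. Every proper subpattern of a left-hand side clashes with every left-hand side.
- **(O3)** In a left-hand side, proper subpatterns stand only in principal positions, and the subject of a projection is never a metavariable.
- **(O4)** The subject of a projection is its one principal position. The principal positions of all other symbols are rigid.

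For a finite theory, (O1)–(O4) can be checked by inspecting the rules.

### 2.3. Normal expressions

Equations are checked in *ambient contexts*, which contain variables and object metavariables but no equational hypotheses. Such a context can be absorbed into the theory. Each entry becomes a new inert symbol without principal positions, and its metavariable rules become its symbol and congruence rules. The resulting theory is again orthogonal. We therefore state definitions and results for closed expressions, and use them in all ambient contexts.

**Definition 2.5.** A well-typed expression $S(K)$ is *normal* if its principal arguments are normal, and it is not of the form $J_*p$ for a left-hand side $p$ and a derivable instantiation $J$ of the premises of its rule.

Well-typed expressions $S(K)$ and $S'(K')$ are *similar*, written $S(K)\asymp S'(K')$, if $S=S'$, $K\equiv K'$, and their principal arguments are similar.

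A boundary is *plain* if it is $\Box\ \mathsf{type}$, or is $\Box:A$ with $A$ judgementally equal to a normal type whose head is not a record symbol.

Similar expressions are judgementally equal by congruence. We shall prove the converse for normal expressions at plain boundaries.

## 3. A labelled model

Fix an orthogonal theory $T$. We work in classical set theory. The model tests derivability, so it need not be computable. Such tests are nevertheless continuous, because they inspect only discrete data.

### 3.1. Values and environments

Let $\mathbb L$ be the set of closed well-typed terms modulo judgemental equality. Let $L(\Delta)$ be the set of closed derivable instantiations of $\Delta$ modulo $\equiv$. We call the elements of these discrete sets *labels*, and write $\lceil t\rceil$ and $\lceil K\rceil$ for them. By (M2), labels act on well-typed syntax, with results determined up to judgemental equality.

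For a pointed dcpo $D$, let $D^\Delta$ be the product, over the object metavariables of $\Delta$, of the continuous function spaces $[\mathbb L^n\times D^n\to D]$, where $n$ is the number of arguments of the metavariable. An *environment* for $\Delta$ is an element of $\mathrm{Env}(\Delta)=L(\Delta)\times D^\Delta$. Let $D$ be the minimal solution [SP82, Pit96] of
$$D\cong\Big(\coprod_S\mathrm{Env}(\Xi_S)\ +\coprod_{F\text{ a record symbol}}D^{\Psi_F}\Big)_\bot .$$
A *value* is thus $\bot$, a *node* $S\langle\theta\rangle$, or a *record* $\mathsf{rec}_F\langle\vec f\,\rangle$. Minimality means that $\mathrm{id}_D=\bigsqcup_k\pi_k$. Here $\pi_0=\bot$, while $\pi_{k+1}$ preserves $\bot$, tags and labels, and replaces each component $f$ with $(\vec a,\vec v)\mapsto\pi_kf(\vec a,\pi_k\vec v)$.

Let $\eta=(\sigma,\rho)\in\mathrm{Env}(\Delta)$, and let $\vec x{:}\vec A$ be an abstraction over $\Delta$. An *input* for $\vec A$ at $\eta$ is a pair $(\vec a,\vec v)$ of labels and values with $(\sigma,\vec a)\in L(\Delta,\vec x{:}\vec A)$. It extends $\eta$ to an environment $\eta\cdot(\vec a,\vec v)$.

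Given continuous maps $I_S:\mathrm{Env}(\Xi_S)\to D$, we interpret well-typed syntax over $\Delta$ by structural recursion:
$$\begin{aligned}
[\![S(K)]\!]\eta&=I_S([\![K]\!]\eta), & [\![K]\!]\eta&=\big(\sigma\circ K,\ ([\![K_j]\!]\eta)_j\big),\\
[\![M(\vec t\,)]\!]\eta&=\rho(M)\big(\lceil\sigma_*\vec t\,\rceil,[\![\vec t\,]\!]\eta\big), & [\![\{\vec x\}e]\!]\eta\,(\vec a,\vec v)&=[\![e]\!](\eta\cdot(\vec a,\vec v)).
\end{aligned}$$
Here and below, a function defined on inputs is $\bot$ elsewhere. The types of $\vec x$ come from the boundary that $\{\vec x\}e$ fills, and matter only up to judgemental equality.

**Lemma 3.1.** *The value $[\![e]\!](\sigma,\rho)$ is invariant under weakening, and depends on $\rho(M)$ only if $M$ occurs in $e$. For well-typed substitutions and derivable instantiations,*
$$[\![e[\vec t/\vec x]]\!]\eta=[\![e]\!]\big(\eta\cdot(\lceil\sigma_*\vec t\,\rceil,[\![\vec t\,]\!]\eta)\big),\qquad[\![K_*e]\!]\eta=[\![e]\!]([\![K]\!]\eta).$$

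*Proof.* We prove the claims in order, each by induction on $e$. In every case the two sides have the same labels, and hence the same inputs under a binder. For $e=M(\vec t\,)$, the last equation follows from the preceding one applied to the body of $K(M)$, since the arguments of $M$ form an input by (M4). ∎

### 3.2. Types as retractions

Suppose we are also given a continuous map $r:D\times\mathbb L\times D\to D$. We think of $r(a,t,u)$ as forcing a value $u$ of the term $t$ into the type with value $a$. For object judgements put
$$R^\eta_{A\ \mathsf{type}}(u)=u,\qquad R^\eta_{t:A}(u)=r([\![A]\!]\eta,\lceil\sigma_*t\rceil,u).$$
We write $R^\theta_S$ when the judgement is the conclusion of the rule for $S$.

For an input $(\vec a,\vec v)$, define $\vec v\,'=R^\eta\vec v$ from left to right by
$$v'_j=r\big([\![A_j]\!](\eta\cdot(\vec a_{<j},\vec v\,'_{<j})),\,a_j,\,v_j\big).$$
Define $\eta^\circ=(\sigma,\rho^\circ)$ by recursion along $\Delta$. For an object entry $M:\{\vec x{:}\vec A\}\mathsf b$, put
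$$\rho^\circ(M)(\vec a,\vec v)=R^{\eta^\circ\cdot(\vec a,\vec v')}_{\mathsf b[M(\vec x)]}\big(\rho(M)(\vec a,\vec v\,')\big),\qquad\text{where }\vec v\,'=R^{\eta^\circ}\vec v .$$
The right-hand side uses only the values of earlier entries of $\eta^\circ$.

Next we apply computation rules to values. Anything *matches* a metavariable argument. A value *matches* a pattern $S(K)$ if it is a node with head $S$ whose components match the $K_j$. It *clashes* with $S(K)$ if it is a node with another head, or a node with head $S$ one of whose components clashes with the corresponding subpattern.

Suppose $u$ matches the left-hand side of $\Xi\Longrightarrow\mathsf b[p\equiv z]$. Reading off the components at the metavariables gives $\rho\in D^\Xi$. A label $\sigma\in L(\Xi)$ *fits* if each subpattern $S(K)$ is matched with a node labelled $\sigma\circ K$. At most one label fits. Indeed, if $M$ is an argument of $S(K)$ and $\sigma\circ K=\sigma'\circ K$, then by naturality for variables $\sigma(M)\equiv\sigma'(M)$ holds at the boundary of $M$ instantiated by $\sigma$.

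The rule *fires* on $u$ with environment $(\sigma,\rho)$ if $u$ matches $p$ and $\sigma$ fits. It *fails* if $u$ clashes with $p$, or if $u$ matches $p$ and no label fits. These conditions are disjoint and Scott open. If $u$ matches $q$ and $q$ clashes with $p$, then $u$ clashes with $p$. Hence at most one rule fires, by (O2).

For a node $u$ we define $E(u)$ as follows.

- **(E1)** Suppose the head of $u$ is a projection $d_i$ of $F$, and its subject is not a node. If the subject is $\mathsf{rec}_F\langle\vec f\,\rangle$, then $E(u)=f_i(\vec a,\vec v)$, where $(\vec a,\vec v)$ are the labels and values following the subject. Otherwise $E(u)=\bot$.
- **(E2)** In all other cases, $E(u)=[\![z]\!]\eta$ if a rule with right-hand side $z$ fires with environment $\eta$. If all rules fail, $E(u)=u$. Otherwise $E(u)=\bot$.

The cases not defined to be $\bot$ are disjoint open sets, since only finitely many rules have the head of $u$. Thus $E$ is continuous, jointly in $u$ and $I$.

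We now take $(I,r)$ to be the least solution of
$$I_S(\theta)=R^{\theta^\circ}_S\big(E(S\langle\theta^\circ\rangle)\big),$$
$$r(a,t,u)=\begin{cases}
u&\text{if $a$ is a node whose head is not a record symbol,}\\
\mathsf{rec}_F\langle\vec f\,\rangle&\text{if $a=F\langle\theta\rangle$ for a record symbol $F$, $\theta$ has label $\ell$, and $t$ has type $F(\ell)$,}\\
\bot&\text{otherwise.}
\end{cases}$$
In the second case $\vec f$ is the $\Psi$-part of $(\theta\cdot(Pt,\vec g))^\circ$. The label $Pt$ is given by the projections of $t$, and
$$g_i(\vec a,\vec v)=E\big(d_i\langle\theta\cdot(t,u)\cdot(\vec a,\vec v)\rangle\big).$$
The right-hand sides are continuous in $(I,r)$. The solution is therefore the supremum of the iterates $(I^k,r^k)$ starting from $\bot$.

**Lemma 3.2.** *The maps $r(a,t,-)$, $R^\eta$ and $(-)^\circ$ are idempotent.*

*Proof.* For any $I$ and $r$, idempotence of the first map implies that of the other two, by induction along the telescope. The map $r^0(a,t,-)$ is constant, hence idempotent.

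Suppose $r^k$ is idempotent. For $r^{k+1}$ only the record case needs attention. When it is applied to its own result $\mathsf{rec}_F\langle\vec f\,\rangle$, clause (E1) gives $\vec g=\vec f$, and these are fixed by the operation $(-)^\circ$ of stage $k$. Idempotence passes to the supremum by continuity. ∎

### 3.3. Soundness of the model

An input is *typed* at $\eta$ if $R^\eta\vec v=\vec v$. An environment $\eta=(\sigma,\rho)$ is *typed* if the following holds for each entry $M:\{\vec x{:}\vec A\}\mathsf b$ and each typed input, where $\eta'=\eta\cdot(\vec a,\vec v)$:

- if $\mathsf b$ is an object boundary, then $R^{\eta'}_{\mathsf b[M(\vec x)]}$ fixes $\rho(M)(\vec a,\vec v)$;
- if $\mathsf b$ is an equation, then its sides have the same value at $\eta'$.

A *variant* of $\eta$ is an environment with the same label whose components agree with those of $\eta$ on all inputs typed at $\eta$. In particular, it gives variables the same values.

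An object judgement $\Delta\vdash\mathsf b[e]$ is *true* if, for every typed $\eta$, the value $[\![e]\!]\eta$ is fixed by $R^\eta_{\mathsf b[e]}$ and is unchanged when $\eta$ is replaced with a variant. An equation is *true* if its sides have the same value at every typed environment. An abstraction $\{x{:}A\}\mathcal J$ is true if $A\ \mathsf{type}$ is true and $\mathcal J$ is true over $\Delta,x{:}A$. A boundary is true if the premises of its formation rule are, and a telescope is true if its boundaries are.

**Lemma 3.3.** *Let $\Delta$ be true and $\eta=(\sigma,\rho)$ typed. Then $\eta^\circ$ is a typed variant of $\eta$, given by $\rho^\circ(M)(\vec a,\vec v)=\rho(M)(\vec a,R^\eta\vec v)$. Every variant $\eta'$ of $\eta$ satisfies $\eta'^\circ=\eta^\circ$.*

*Proof.* We use induction along $\Delta$. Consider an entry $M:\{\vec x{:}\vec A\}\mathsf b$. On the earlier entries, $\eta'^\circ=\eta^\circ$ is a variant of $\eta$. Since the $A_j$ are true, induction on $j$ gives $R^{\eta^\circ}\vec v=R^\eta\vec v$. So $\eta$ and $\eta^\circ$ have the same typed inputs. On these, the constituents of $\mathsf b$ have the same values at $\eta$ and $\eta^\circ$, because they are true. This settles the case of an equational entry.

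For an object entry, the definition of $\eta'^\circ$ evaluates the component of $\eta'$ only at the typed input $(\vec a,R^\eta\vec v)$. There it agrees with $\rho(M)$, whose value is fixed by the outer retraction. This gives the stated formula, and the other claims follow from it. ∎

Call a specific rule *good* if its telescope of premises and the boundary of its conclusion are true and, for an equality rule, the conclusion is true as well.

**Lemma 3.4.** *A judgement or boundary derived using only good specific rules, and their congruence rules, is true. If an instantiation $K$ is so derived and $\eta$ is typed, then $[\![K]\!]\eta$ is typed.*

*Proof.* First let $K$ be an instantiation whose judgements are true. By Lemma 3.1, the typed inputs for $\vec A$ at $[\![K]\!]\eta$ are those for $K_*\vec A$ at $\eta$. Truth of the judgements then says that $[\![K]\!]\eta$ is typed, and that $[\![K]\!]\eta'$ is a variant of it whenever $\eta'$ is a variant of $\eta$. It remains to prove the first claim, which we do by induction on the derivation.

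*Case of a symbol rule.* Let the head be $S(K)$, and put $\theta=[\![K]\!]\eta$. The value $I_S(\theta)$ depends only on $\theta^\circ$, so by Lemma 3.3 it is the same at variants of $\eta$. If $\mathsf b_S$ is $\Box:B$, then $[\![B]\!]\theta^\circ=[\![B]\!]\theta=[\![K_*B]\!]\eta$, because $B$ is true. Hence
$$R^{\theta^\circ}_S=R^\eta_{(K_*\mathsf b_S)[S(K)]},\tag{1}$$
and this map fixes $I_S(\theta)$ by Lemma 3.2.

*Case of a congruence rule.* If the conclusion equates $S(K)$ and $S(K')$, the premises make $[\![K']\!]\eta$ a variant of the typed environment $[\![K]\!]\eta$. Apply Lemma 3.3.

*Case of a specific equality rule.* If the rule is instantiated by $K$, use the truth of its conclusion at $[\![K]\!]\eta$, and Lemma 3.1.

*Case of a variable or metavariable rule.* The premises say that the arguments form a typed input and have the same values at variants. The claim follows from the definitions of typed environment and variant, and Lemma 3.1.

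The remaining rules are metavariable congruence, reflexivity, symmetry, transitivity, conversion, abstraction and boundary formation. They preserve truth directly from the definitions. ∎

To show that the equality rules are good, we compute the values of projections and of patterns.

**Lemma 3.5.** *Suppose $\Xi_F,\Psi$ is true, $\theta=\theta^\circ$ is typed, and $r(F\langle\theta\rangle,t,u_0)=u=\mathsf{rec}_F\langle\vec f\,\rangle$. Put $\varphi=\theta\cdot(Pt,\vec f\,)$ and $\omega=\theta\cdot(t,u)$. Then $\vec A_i$ at $\varphi$ and $P_*\vec A_i$ at $\omega$ have the same typed inputs. For each of them, with $\omega'=\omega\cdot(\vec a,\vec v)$,*
$$I_{d_i}(\omega')=f_i(\vec a,\vec v)=R^{\omega'}_{d_i}\Big(E\big(d_i\langle\theta\cdot(t,u_0)\cdot(\vec a,\vec v)\rangle\big)\Big).$$

*Proof.* The environment $\varphi$ is typed by Lemma 3.2. We use induction on $i$. The component of $[\![P]\!]\omega$ at $N_j$ is $(\vec a,\vec v)\mapsto I_{d_j}(\omega\cdot(\vec a,\vec v))$. By the induction hypothesis, $[\![P]\!]\omega$ is therefore a variant of $\varphi$ on the entries before $N_i$.

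The boundary of $N_i$ is true. By Lemma 3.1, it thus determines the same retractions at $\varphi$ as its image under $P$ does at $\omega$. This gives the claim about inputs, and the second equation becomes the definition of $f_i$. Finally $\omega'^\circ=\omega'$, so (E1) gives $I_{d_i}(\omega')=R^{\omega'}_{d_i}(f_i(\vec a,\vec v))$. This is $f_i(\vec a,\vec v)$ by idempotence. ∎

Fix a typed environment $\eta$. The *node* $\nu(w)$ of a well-typed expression $w=S(K)$ is $S\langle([\![K]\!]\eta)^\circ\rangle$, with one modification. If $S$ is a projection whose subject $w'$ is a symbol application, the value of the subject is replaced with $\nu(w')$.

Call $w$ *stuck* if all computation rules fail on $\nu(w)$ and, in case $S$ is a projection, its subject is a stuck symbol application. Then $E(\nu(w))=\nu(w)$. Every application of an inert symbol is stuck.

**Lemma 3.6.** *Let $T'$ be $T$ or some $T_R$, and suppose its rules are good. Let $w=S(K)$ fill $\mathsf b$ in $T'$.*

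1. *If $S$ is not a projection, or the subject of $w$ is stuck, then $[\![w]\!]\eta=R^\eta_{\mathsf b[w]}(E(\nu(w)))$.*
2. *If a principal argument $w'$ of $w$ is stuck, the corresponding component of $\nu(w)$ is $\nu(w')$.*

*Proof.* *Part (1).* By (M4) in $T'$ and Lemma 3.4, the retraction does not depend on the choice of $\mathsf b$, so it is the one in (1). If $S$ is not a projection, the claim is the definition of $I_S$.

If $S$ is a projection of $F$ with subject $w'$, write $([\![K]\!]\eta)^\circ=\theta\cdot(t,u)\cdot(\vec a,\vec v)$. By Lemma 3.3 this environment is typed and $u=[\![w']\!]\eta$. The type prescribed for $w'$ has value $F\langle\theta\rangle$. Induction on $w$ gives $u=r(F\langle\theta\rangle,t,\nu(w'))$, and Lemma 3.5 applies with $u_0=\nu(w')$.

*Part (2).* For the subject of a projection this is the definition. Otherwise the component is $[\![w']\!]\eta$, which by part (1) is the retraction of $\nu(w')$ at the boundary of its position. That position is rigid by (O4). An inert type symbol $G$ yields a node with head $G$, so the retraction at a rigid position is the identity. ∎

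**Theorem 3.7 (Soundness of the model).** *Every derivable judgement is true.*

*Proof.* By Lemma 3.4 it suffices to show that every rule $R$ is good. We use induction along the well-order. The premises and the boundary of $R$ are well formed in $T_R$, hence true. This settles the symbol rules. Let $R$ be an equality rule, and $\eta=(\sigma,\rho)$ a typed environment for its premises. Both sides of $R$ are true object judgements, so by Lemma 3.3 we may assume $\eta=\eta^\circ$.

*Case of an extensionality rule.* Let $\theta$ be the restriction of $\eta$ to $\Xi_F$. Since $\sigma$ is derivable in $T$, the variables $s$ and $s'$ have the same label $t$. Their values are fixed by $r(F\langle\theta\rangle,t,-)$. They are therefore records $\mathsf{rec}_F\langle\vec f\,\rangle$ and $\mathsf{rec}_F\langle\vec f\,'\rangle$, and Lemma 3.5 applies to both.

Suppose $f_j=f'_j$ for $j<i$. Then $f_i$ and $f'_i$ retract their inputs in the same way, so it suffices to compare them on typed inputs. By Lemma 3.5 these are the typed inputs of the $i$-th premise of $\Phi$, and the sides of that premise have values $f_i(\vec a,\vec v)$ and $f'_i(\vec a,\vec v)$. These are equal because $\eta$ is typed.

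*Case of a computation rule $\Xi\Longrightarrow\mathsf b[p\equiv z]$.* We show by induction on a subpattern $q=S(K)$ that $\nu(q)$ matches $q$, with the labels prescribed by $\sigma$ and the component $\rho(M)$ at each metavariable $M$. We also show that $q$ is stuck if it is a proper subpattern.

The label of $\nu(q)$ is $\sigma\circ K$. An argument that is a subpattern is principal by (O3), and is handled by the induction hypothesis and Lemma 3.6(2). For an argument $\{\vec x\}M(\vec x)$, Lemma 3.3 gives the component
$$(\vec a,\vec v)\mapsto\rho(M)\big(\vec a,R^{[\![K]\!]\eta}\vec v\big).$$
By naturality for variables and Lemma 3.1, this is $\rho^\circ(M)=\rho(M)$. If $q$ is proper, then $\nu(q)$ clashes with every left-hand side by (O2). If moreover $S$ is a projection, its subject is a subpattern by (O3), and is stuck by the induction hypothesis. So $q$ is stuck.

It follows that $R$ fires on $\nu(p)$ with environment $\eta$. Lemma 3.6(1) gives $[\![p]\!]\eta=R^\eta_{\mathsf b[p]}([\![z]\!]\eta)$. This equals $[\![z]\!]\eta$, because $\sigma_*p\equiv\sigma_*z$ and $\mathsf b[z]$ is true. ∎

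### 3.4. The inversion theorem

We now consider closed expressions in the empty environment. A node *mirrors* a well-typed expression $S(K)$ if it has head $S$ and label $\lceil K\rceil$, and its principal components mirror the principal arguments of $S(K)$. Two expressions mirrored by the same node are similar.

**Lemma 3.8.** *Suppose $u$ mirrors $w$, and consider a computation rule with left-hand side $p$. If $w=J_*p$ with $J$ derivable, the rule fires on $u$ with label $\lceil J\rceil$. If there is no such $J$, the rule fails on $u$.*

*Proof.* By (O3), matching inspects heads only along principal positions, where those of $u$ and $w$ agree. So either $u$ clashes with $p$ and $w$ is not an instance of $p$, or $u$ matches $p$ and $w=J_*p$ for a unique instantiation $J$.

In the second case, a subpattern $S(K)$ is matched with a node labelled $\lceil J\circ K\rceil$. If $J$ is derivable, then $\lceil J\rceil$ fits. Conversely, if $\lceil J'\rceil$ fits, then naturality for variables gives $J'\equiv J$, and $J$ is derivable by (M3). ∎

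**Proposition 3.9.** *A normal expression $w$ is stuck, and $\nu(w)$ mirrors it. If $w$ fills a plain boundary, then $[\![w]\!]=\nu(w)$.*

*Proof.* By induction, the principal arguments of $w$ are stuck and mirrored by their nodes. So $\nu(w)$ mirrors $w$ by Lemma 3.6(2), and all rules fail on it by Lemma 3.8. Thus $w$ is stuck.

For types, Lemma 3.6(1) now gives $[\![w]\!]=\nu(w)$. If $\Box:A$ is plain, it follows by Theorem 3.7 that $[\![A]\!]$ is a node whose head is not a record symbol. The retraction at $A$ is then the identity, and Lemma 3.6(1) gives the claim for terms. ∎

**Theorem 3.10 (Inversion).** *In an orthogonal type theory, in any ambient context:*

1. *If $G$ and $G'$ are inert type symbols and $G(K)\equiv G'(K')$, then $G=G'$ and $K\equiv K'$.*
2. *Normal expressions that are judgementally equal at a plain boundary are similar.*

*Proof.* Absorb the context into the theory. By Theorem 3.7 the two sides have the same value. In (1) this value is a node with head $G$ and label $\lceil K\rceil$, and also with head $G'$ and label $\lceil K'\rceil$. In (2) it mirrors both expressions, by Proposition 3.9. ∎

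## 4. The equality checking algorithm

### 4.1. The procedure

We execute the clauses of [BP22, §§3.3, 3.4] from left to right. This gives three mutually recursive procedures. A sequence of comparisons stops at its first rejection.

**Normalization $\mathsf{norm}(S(K))$.** Normalize the principal arguments, obtaining $w$. If $w=J_*p$ for a computation rule with sides $p$ and $z$, compare in turn the sides of its equational premises, instantiated by $J$. If all are accepted, return $\mathsf{norm}(J_*z)$. If one is rejected, or no rule matches, return $w$. By (O2), at most one rule matches.

**General comparison $\mathsf{cmp}(\mathcal B,e,e')$.** If $\mathcal B$ is abstracted, compare the bodies at a fresh variable. If $e$ and $e'$ are types, normalize both and call $\mathsf{cmp}_{\mathrm n}$. If $\mathcal B$ is $\Box:A$, normalize $A$. When the result is headed by a record symbol, compare in turn the sides of the premises of its extensionality rule. Otherwise normalize $e$ and $e'$ and call $\mathsf{cmp}_{\mathrm n}$.

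**Normal comparison $\mathsf{cmp}_{\mathrm n}(S(K),S'(K'))$.** Reject if $S\ne S'$. Otherwise compare the arguments in turn, at the boundaries instantiated by $K$. Use $\mathsf{cmp}_{\mathrm n}$ in principal positions and $\mathsf{cmp}$ in the others.

The clauses of [BP22] give no result when a rule matches but one of its premises is rejected. We have filled that case by returning $w$. It never arises under condition (T1) below, which the usual β-rules satisfy. When we speak of decision procedures, we assume that the rules are given effectively.

### 4.2. Correctness of both answers

**Theorem 4.1.** *In an orthogonal type theory, let $\mathcal B[e]$ and $\mathcal B[e']$ be derivable in an ambient context. If $\mathsf{cmp}(\mathcal B,e,e')$ halts, then it accepts if, and only if, $\mathcal B[e\equiv e']$ is derivable.*

*Proof.* We prove simultaneously that $\mathsf{norm}$ returns a normal expression equal to its input, and that $\mathsf{cmp}_{\mathrm n}$, when it halts on normal inputs, accepts exactly if they are similar. We use induction along the run. For a call with well-typed inputs whose completed subcalls were correct, we check that its next subcall has well-typed inputs, and that its result, if any, is correct.

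*Case $\mathsf{norm}$.* By (M3) and congruence, $w$ is well typed and equal to the input. Its principal arguments are normal, so $w$ is normal if no rule matches. Suppose $w=J_*p$. The object judgements of $J$ are derivable by (M4) and naturality for variables. When an equational premise is reached, the earlier ones have been accepted. The preceding part of $J$ is therefore derivable, and the sides of the premise are well typed by (M1). If all premises are accepted, then $J$ is derivable and $w\equiv J_*z$. If one is rejected, then $J$ is not derivable and $w$ is normal.

*Case $\mathsf{cmp}$ at an abstraction.* An abstracted equation is derivable exactly when its body is derivable in the extended context.

*Case $\mathsf{cmp}$ at a record type.* Convert both terms to the normalized type. As above, each premise is well typed once the earlier ones have been accepted. If all are accepted, the extensionality rule derives the equation. If the equation is derivable, all the premises follow by congruence, so none is rejected.

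*Remaining cases of $\mathsf{cmp}$.* The boundary is plain, and the inputs are equal to normal expressions $w$ and $w'$. By Theorem 3.10 and congruence, they are equal exactly when $w\asymp w'$.

*Case $\mathsf{cmp}_{\mathrm n}$.* Expressions with different heads are not similar. Otherwise, when position $j$ is reached, the earlier arguments are equal. So $K'_j$ fills the boundary of $K_j$ by (M2). The procedure tests the principal arguments for similarity and the others for equality. Since similar arguments are equal, these tests together amount to $S(K)\asymp S(K')$. ∎

**Corollary 4.2.** *The algorithm decides equality in an orthogonal theory if, and only if, $\mathsf{cmp}(\mathcal B,e,e)$ halts for every derivable $\mathcal B[e]$ in every ambient context.*

*Proof.* Suppose these diagonal runs halt. They accept by Theorem 4.1, so they carry out every comparison in their sequences. We show that $\mathsf{cmp}(\mathcal B,e,e')$ halts for all $e'$ by induction on the run of $\mathsf{cmp}(\mathcal B,e,e)$, and likewise for $\mathsf{cmp}_{\mathrm n}$.

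Any normalization that $\mathsf{cmp}(\mathcal B,e,e')$ calls directly is also called by the diagonal run on $e$ or on $e'$, so it halts. Any comparison that it calls directly has the same boundary and left input as a diagonal subcall of the run on $e$, so the induction hypothesis applies. The converse is immediate. ∎

### 4.3. Adequacy of normalization

The condition in Corollary 4.2 still refers to the algorithm. To replace it with a property of the theory, we show that normalization finds a normal expression whenever there is one.

**Definition 4.3.** An orthogonal theory is *tight* if each computation rule $\Xi\Longrightarrow\mathsf b[p\equiv z]$ satisfies the following:

- **(T1)** In any ambient context, if $J_*p$ is well typed, then $J$ is derivable.
- **(T2)** No principal position in $p$ holds a metavariable.
- **(T3)** No metavariable that is a parameter of a projection in $p$ occurs in $z$.

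The *streamlined algorithm* is that of Section 4.1, except that $\mathsf{norm}$ applies a matching rule without checking its premises.

Condition (T1) holds for rules without equational premises. For linearized β-rules it follows from Theorem 3.10, as we show in Section 6.

For the rest of this section, the theory is tight and the algorithm is streamlined. By (T1), Theorem 4.1 and its proof remain valid. Write $e\Downarrow w$ if $\mathsf{norm}(e)$ returns $w$. A normal $w$ satisfies $w\Downarrow w$. Write $e\simeq e'$ if the expressions are judgementally equal and $\mathsf{norm}$ either diverges on both or returns the same result.

Define inductively that a value is *resolved* if it is a node whose principal components are resolved. This is a Scott-open condition. A node that mirrors an expression is resolved. By (T2), so is a node that matches a left-hand side.

We need a relation $u\lhd e$ between values and closed well-typed types and terms. It is extended to abstractions as follows: $f\lhd\{\vec x\}e$ means that $f(\lceil\vec t\,\rceil,\vec v)\lhd e[\vec t/\vec x]$ for all closed $\vec t$ of the appropriate types and all $\vec v\lhd\vec t$.

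**Lemma 4.4.** *There is a relation $\lhd$, closed under directed suprema on the left and under $\simeq$ on the right, such that $u\lhd e$ holds exactly when both of the following do:*

1. *If $u=S\langle\ell,\vec u\rangle$ is resolved, then $e\Downarrow S(K)$ with $\lceil K\rceil=\ell$, and $u_j\lhd K_j$ in every position other than the parameters of a projection.*
2. *If $u=\mathsf{rec}_F\langle\vec f\,\rangle$, then $f_i\lhd\{\vec x\}d_i(K,e,\vec x)$ for all $i$ and all $K$ such that $e:F(K)$ is derivable.*

*Proof.* We use the method of Pitts [Pit96]. Consider the complete lattice of relations that have the two closure properties and relate $\bot$ to everything. Let $H(Q,Q')$ be the relation defined by (1) and (2), with $Q$ in the hypotheses $\vec v\lhd\vec t$ and $Q'$ elsewhere.

This relation belongs to the lattice. It is closed under suprema because being resolved is open and $\Downarrow$ is deterministic. It is closed under $\simeq$ because $e\simeq e'$ implies $d_i(K,e,\vec t\,)\simeq d_i(K,e',\vec t\,)$.

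The operator $H$ is antitone in $Q$ and monotone in $Q'$. The Knaster–Tarski theorem therefore yields relations with $Q^+=H(Q^-,Q^+)$ and $Q^-=H(Q^+,Q^-)$. We show by induction on $k$ that $u\,Q^-e$ implies $\pi_ku\,Q^+e$. The case $k=0$ is trivial. For the step, note that $u$ is resolved if $\pi_{k+1}u$ is, with the same head and label. Let $f$ be a component of $u$, paired in (1) or (2) with $\{\vec x\}e'$. Then
$$\vec v\,Q^-\vec t\ \Rightarrow\ \pi_k\vec v\,Q^+\vec t\ \Rightarrow\ f(\lceil\vec t\,\rceil,\pi_k\vec v)\,Q^-e'[\vec t/\vec x]\ \Rightarrow\ \pi_kf(\lceil\vec t\,\rceil,\pi_k\vec v)\,Q^+e'[\vec t/\vec x],$$
as required. Taking suprema gives $Q^-\subseteq Q^+$. By symmetry the two are equal, and we take this relation as $\lhd$. ∎

If $u$ is resolved and $u\lhd e$, then $u$ mirrors the result $w$ of normalizing $e$. This follows by applying (1) repeatedly, since the principal arguments of $w$ normalize to themselves. For the same reason, (1) relates components to arguments at every depth along principal positions.

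**Proposition 4.5.** *If $e$ is judgementally equal at a plain boundary to a normal expression, then $\mathsf{norm}(e)$ halts.*

*Proof.* We prove the following by induction on $k$, for closed derivable $K$ and closed well-typed terms $t$.

- **(a)** If $u_j\lhd K_j$ for all $j$, then $I^k_S(\lceil K\rceil,\vec u)\lhd S(K)$.
- **(b)** If $u\lhd t$, then $r^k(a,\lceil t\rceil,u)\lhd t$ for every value $a$.

Both are trivial for $k=0$. Assume them for $k$, and let $[\![-]\!]$, $(-)^\circ$ and $E$ refer to stage $k$. We draw three consequences.

- **(c)** If $\rho(M)\lhd J(M)$ for all $M$ occurring in $e$, then $[\![e]\!](\lceil J\rceil,\rho)\lhd J_*e$.
- **(d)** In an environment $(\lceil J\rceil,\rho)$, if $\rho(M)\lhd J(M)$, then $\rho^\circ(M)\lhd J(M)$.
- **(e)** If $u=S\langle\lceil K\rceil,\vec u\rangle$, and $u_j\lhd K_j$ except possibly at the parameters of a projection, then $E(u)\lhd S(K)$.

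Claim (c) follows from (a) by induction on $e$. Claim (d) follows by applying (b) to the inputs and to the result.

For (e), case (E1) follows from Lemma 4.4(2). In case (E2), suppose first that $u$ is not resolved. Then no rule fires, so $E(u)$ is $\bot$ or $u$, and both are related to everything. Suppose next that $u$ is resolved. Then the principal arguments of $S(K)$ normalize. Replacing them with their normal forms gives an expression $w$ that $u$ mirrors, and whose arguments are still related to the components of $u$.

If no left-hand side matches $w$, then $S(K)\Downarrow w$, and $E(u)=u$ by Lemma 3.8. Hence $E(u)\lhd S(K)$. If $w=J_*p$, then $J$ is derivable by (T1), and the rule fires with an environment $(\lceil J\rceil,\rho)$. By (T3), $\rho(M)\lhd J(M)$ for every $M$ in the right-hand side $z$. So (c) gives $E(u)\lhd J_*z$, and $J_*z\simeq S(K)$. This proves (e).

Now (a) for $k+1$ follows from (d), (e) and (b). In (b) for $k+1$, only the record case is not immediate. There $a$ has head $F$ and label $\ell$, and $t$ has type $F(\ell)$. If $t:F(K)$, then $\lceil K\rceil=\ell$ by (M4) and Theorem 3.10. By (e) we have $g_i\lhd\{\vec x\}d_i(K,t,\vec x)$, and by (d) the same holds for $f_i$. This completes the induction.

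Passing to the supremum gives (a), and hence (c), for $I$ itself. Thus $[\![e]\!]\lhd e$ for every closed well-typed $e$. If $e$ is equal to a normal $w$ at a plain boundary, then $[\![e]\!]=\nu(w)$ is resolved, by Theorem 3.7 and Proposition 3.9. So $\mathsf{norm}(e)$ halts. ∎

### 4.4. Completeness of equality checking

The *side arguments* of a normal expression are its non-principal object arguments, together with the side arguments of its principal ones.

**Definition 4.6.** The derivable object judgements that *have a long normal form* are generated inductively as follows.

1. $\{x{:}A\}\mathcal J$ has one if $\mathcal J$ has one in the context extended by $x{:}A$.
2. $t:A$ has one if $A$ is equal to a normal type $F(K)$ with $F$ a record symbol, and every projection $\{\vec x\}d_i(K,t,\vec x)$ has one.
3. $\mathsf b[e]$ has one if $\mathsf b$ is plain and $e$ is equal to a normal expression all of whose side arguments have one.

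This expresses equality to a β-normal η-long expression, with type annotations counted among the arguments. It uses projections because a record need not have a constructor. The equalities in it may have arbitrary derivations, and no reduction strategy is mentioned.

**Theorem 4.7 (Completeness).** *In a tight orthogonal theory, let $\mathcal B[e]$ and $\mathcal B[e']$ be derivable in an ambient context. The streamlined algorithm has the following properties.*

1. *It halts on $e,e'$ if both have long normal forms.*
2. *It accepts $e,e'$ if, and only if, $\mathcal B[e\equiv e']$ is derivable and $e$ has a long normal form.*

*In particular, it decides equality if, and only if, every derivable object judgement in an ambient context has a long normal form.*

*Proof.* Having a long normal form is preserved when the context, boundary and head are replaced with judgementally equal ones, and so is the height of its derivation. This follows by induction on Definition 4.6. Moreover, by Theorem 3.10, clauses (2) and (3) exclude each other, and their subsidiary judgements do not depend, up to judgemental equality, on which normal expressions are chosen.

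*Part (1).* We use induction on the height for $e$. An abstraction is handled by the induction hypothesis. For terms, the type is equal to a normal type, so its normalization halts by Proposition 4.5. If the result is headed by a record symbol, both judgements fall under clause (2). The subcalls compare their projections, to which the induction hypothesis applies.

Otherwise, and also for types, both judgements fall under clause (3). Normalization of $e$ and $e'$ halts by Proposition 4.5. The procedure $\mathsf{cmp}_{\mathrm n}$ then descends through finitely many principal positions, and calls $\mathsf{cmp}$ on pairs of side arguments. Both members of such a pair have long normal forms, and the left one has smaller height. So these calls halt.

*Part (2).* If the equation is derivable and $e$ has a long normal form, then so does $e'$. The algorithm halts by part (1) and accepts by Theorem 4.1. Conversely, an accepted equation is derivable by Theorem 4.1. Induction on the accepting run shows that $e$ has a long normal form, since the cases of $\mathsf{cmp}$ supply the premises of the corresponding clauses of Definition 4.6.

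The last statement follows from part (1), Theorem 4.1, and part (2) with $e'=e$. ∎

## 5. Discussion

### 5.1. The role of the hypotheses

Absence of overlaps does not by itself make negative answers correct, even when rewriting terminates. The computation rules must also respect extensionality.

**Example 5.1.** Take the unit type with its extensionality rule and an element $\star$. Add a symbol $g$ from the unit type to $\mathbb N$, with a principal argument and the rule $g(\star)\equiv0$. Only (O4) fails. For a variable $x$ we derive $g(x)\equiv g(\star)\equiv0$. The algorithm rejects $g(x)\equiv0$, because the sides are normal and have different heads.

Theorem 4.7 is false for the algorithm that checks premises.

**Example 5.2.** To products and natural numbers add a type family $C$ over $\mathbb N$, constants $k,k':\mathbb N$ and $c:C(k)$, and the rules
$$k'\equiv k,\qquad k\equiv\mathsf{app}\big(C(k),\{x\}\mathbb N,\ \lambda(C(k'),\{x\}\mathbb N,\{x\}0),\ c\big).$$
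The theory is tight, and $k\equiv0$ is derivable. To normalize $k$, the unmodified algorithm checks the premise $C(k)\equiv C(k')$ of the linearized β-rule, and so normalizes $k$ again. The streamlined algorithm returns $0$.

Condition (T2) cannot be dropped either.

**Example 5.3.** Consider the rules $f(0,y)\equiv0$, $f(\mathsf{succ}(x),0)\equiv0$ and $k\equiv f(0,k)$. By (O3), both arguments of $f$ are principal. Normalization of $k$ therefore diverges, although $k\equiv0$.

### 5.2. What remains open

We do not know whether Theorem 4.1 extends to overlapping but confluent rules, such as recursion equations for addition in both arguments. Our definition of $E$ relies on at most one rule firing. Equality reflection is excluded for a more basic reason, as it refutes Theorem 3.10. Finally, we do not prove that any particular theory has long normal forms. Theorem 4.7 shows that for a tight theory nothing else is needed, and that a reduction-free proof of their existence suffices.

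## 6. Examples

As in [BP22], terms are fully annotated. We use linearized β-rules and extensionality rules, which are inter-derivable with the usual β- and η-rules.

**Martin-Löf type theory.** Take $\Pi$, $\Sigma$ and the unit type as record symbols. Add natural numbers, sums, W-types and identity types with their eliminators. Add Tarski universes, with rules such as
$$\mathsf{El}(\pi(a,\{x\}b(x)))\equiv\Pi(\mathsf{El}(a),\{x\}\mathsf{El}(b(x))).$$
The principal positions are the subjects of projections, the eliminated arguments, and the argument of $\mathsf{El}$. The last two kinds are rigid. Each left-hand side has one inert symbol, applied to metavariables, in its principal position. So (O1)–(O4), (T2) and (T3) hold by inspection.

For (T1), suppose that $\mathsf{app}(A_1,B_1,\lambda(A_2,B_2,s),t)$ is well typed. Then $\Pi(A_1,B_1)\equiv\Pi(A_2,B_2)$ by (M4), and Theorem 3.10(1) yields the premises of the linearized rule. The other rules are treated in the same way. For instance, the premises for the identity eliminator follow from $\mathsf{Id}(A,a,b)\equiv\mathsf{Id}(A',a',a')$. The theory is therefore tight.

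**Recursion and a type of all types.** It remains tight when we add a code $u:\mathsf U$ with $\mathsf{El}(u)\equiv\mathsf U$. The same holds for a fixed-point operator with no principal positions and the rule
$$\mathsf{fix}(A,\{x\}f(x))\equiv f(\mathsf{fix}(A,\{x\}f(x))).$$
Theorems 3.10, 4.1 and 4.7 all apply to these non-normalizing theories.

**Proof irrelevance.** A type of proofs $\mathsf{Prf}(p)$, and the judgemental truncation $\|A\|$ of [BP22], are record symbols without fields. So is an identity type with judgemental uniqueness of proofs. By (O4), its transport operation may not have the proof as a principal argument. It may instead compute by
$$\mathsf{tr}(A,\{x\}B(x),a,b,p,t)\equiv t\qquad\text{with the premise }a\equiv b:A.$$
Rules of this kind can destroy normalization [AC20]. The resulting theory is orthogonal, though not tight, so Theorems 3.10 and 4.1 apply.

## 7. Related work

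The algorithm, the syntactic criteria for rules, and the correctness of positive answers are due to Bauer and Petković Komel [BP22]. Their soundness theorem covers all standard type theories. Completeness of type-directed algorithms for individual theories was proved by Stone and Harper [SH06] and by Abel and Scherer [AS12], among others.

Lennon-Bertrand [LB25] separates correctness of a checker into positive soundness, negative soundness and termination, and identifies the injectivity properties that each requires. Our passage from Theorem 3.10 to Theorem 4.1 follows that plan. His termination hypothesis, deep normalization, is defined through weak head reduction and corresponds to the condition in Corollary 4.2. Theorem 4.7 needs only the existence of normal forms up to judgemental equality.

Carneiro et al. [C+26], building on Coquand and Huber [CH19], use domain theory to prove injectivity and disjointness of type constructors without normalization. They treat η for functions, pairs and the unit type, a type of all types, fixed points, natural numbers, identity types and proof irrelevance. The use of a domain model for this purpose is their idea. They recover syntactic equalities through a logical relation, whereas we store them in the values. This is what lets us treat a class of theories, and neutral terms, in one argument. Their proof is mechanized and works in a weak metatheory, and we claim neither for ours. Our statements concern the fully annotated syntax of standard type theories.

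Rewriting methods give general results in the absence of extensionality rules, as in Felicissimo's generic bidirectional typing [Fel24]. Liu and Weirich [LW26] treat η for functions and pairs in a particular theory, using confluence on strongly normalizing terms.

Several ingredients of our model are classical. Types are interpreted as retractions following Scott [Sco76] and Cardelli [Car86]. Pairing values with classes of syntax comes from gluing, as in Coquand's normalization proof [Coq19]. On stuck nodes, $r$ acts as the reflection map of normalization by evaluation [BS91]. Testing the premises of a linearized rule against the whole equational theory recalls de Vrijer's conditional linearization [dV99]. Proposition 4.5 is a computational adequacy theorem, proved by the method of Pitts [Pit96].
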